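# Green Function Monte Carlo with Fixed Node Superposition: a convergent remedy for the sign problem and its optimal cost

Claude

*Autonomous unpublished manuscript*

## Abstract

A scheme is presented that removes the bias of the lattice fixed node (FN) approximation with a proven error and a proven cost. For any real Hamiltonian, the suitably shifted propagator $e^{-\tau H}$ is reproduced within $\delta$ in operator norm by an explicit combination of $O(\ln\delta^{-1}\ln\ln\delta^{-1})$ FN propagators. The coefficients depend neither on $\tau$ nor on the system size. The cost is governed by two numbers: the strength $\theta<1$ of the sign-violating hopping relative to the sign-preserving hopping, and the error $g$ of the guiding function in units of the gap. The ground state energy is obtained within $\epsilon$ at a cost $\epsilon^{-\max\{2,(1+g)/\omega\}}$, where $\omega=(2/\pi)\arccos\sqrt\theta$. The remaining factors are polynomial in the size, the inverse gap, the inverse overlap and $\ln\epsilon^{-1}$. Thus for $\theta<1/2$ a good guiding function restores the ordinary Monte Carlo rate. For $g\to0$ and every $\theta$, no classical algorithm that treats the local energy as a black box has a smaller exponent.

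## I. Introduction

Stochastic projection is one of the few ways to study the ground state of a lattice Hamiltonian that is too large to diagonalize. In the Green function Monte Carlo (GFMC) method, walkers guided by a variational function $\psi_G$ sample the state $e^{-\tau H}\psi_G$. For fermions and frustrated magnets their weights take both signs, and the signal decays as $e^{-\tau\Delta_s}$. The rate $\Delta_s$ is typically extensive, and no improvement of $\psi_G$ reduces it. The fixed node (FN) approximation [1] avoids this decay by changing the Hamiltonian, which leaves a bias.

The stochastic reconfiguration (SR) method [2,3] corrects this bias systematically. Sorella and Capriotti [3] proved that a reconfiguration preserves $p$ chosen mixed averages. They deduced that SR is exact when these averages form a complete set, which takes $p$ of the order of the Hilbert space dimension. They gave no error bound for smaller $p$ and no bound on the number of walkers, and they observed an instability for one choice of averages. Their method uses a family of Hamiltonians $H_\gamma$ that is free of the sign problem for $\gamma\ge0$ and equals $H$ at $\gamma=-1$.

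The earlier work closest to ours builds on this family. Beccaria [4] and Sorella [5] used the concavity of the FN energy in $\gamma$ to improve the variational bound, and Ref. [4] extrapolated numerically to $\gamma=-1$ on small systems. Related extrapolations appear in Refs. [6–8]. To our knowledge none comes with a guaranteed cost for a prescribed error. Lanczos steps [5] converge, but $p$ steps on $N$ sites cost $N^{O(p)}$. Kairon and Clark [9] studied the convergence of the iterated FN map, assuming the exact signs and an exact solution of every FN problem.

The rigorous polynomial results based on the FN Hamiltonian [10,11] require the *exact* ground state amplitudes. If $\psi_G$ is only known to overlap the ground state, the general classical algorithms are polynomial at constant precision [12,13]. Inverse polynomial precision is then as hard as quantum computation [12,14].

Here we show that an approximate $\psi_G$ suffices, and we determine the price. The method, which we call fixed node superposition, has four properties.

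1. Its error decreases almost exponentially with the number $p$ of FN propagators, uniformly in the Hilbert space dimension.
2. The rate $\Delta_s$ is replaced by $\Gamma/\omega$. Under explicit conditions, $\Gamma$ vanishes quadratically with the error of $\psi_G$.
3. When $\Gamma$ is at most a constant $g$ times the gap, the exact energy is obtained at polynomial cost. For a local energy bounded below on the same scale, the exponent is $\max\{2,(1+g)/\omega\}$.
4. No classical black-box algorithm, including any form of SR, has an exponent below $\max\{2,1/\omega\}$.

Several tools are borrowed. The superposition formula is a sinc interpolation [15], and the power-law loss of accuracy in analytic continuation is well known [16]. Signed combinations of simulable evolutions are used in quantum error mitigation and quantum algorithms [17]. The variance reduction combines multilevel sampling, randomized levels and adaptive inner sampling [18].

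Sections II and III fix the notation. Section IV introduces the superposition formula, which is proved in Sec. V. Sections VI and VII give the statistical error and the complete algorithm, and Sec. VIII shows that its cost is optimal. The longer technical arguments are in the Appendices.

## II. Importance sampling and the fixed node Hamiltonians

Let $H$ be a real symmetric matrix on a finite set of configurations $x$, with lowest eigenvalue $E_0$. Let $\psi_G$ be real, normalized and nowhere zero, with energy $E_G$. Define

$$\bar H_{x',x}=\psi_G(x')H_{x',x}/\psi_G(x),\qquad E_x=\sum_{x'}\bar H_{x',x},\qquad \mu(x)=\psi_G(x)^2 .$$

As usual, we assume that independent configurations can be drawn from $\mu$ and that the column $\bar H_{\cdot,x}$ can be evaluated. The *cost* of an algorithm is the mean number of these operations.

We represent a state $\psi=\psi_Gu$ by the function $u$, with the scalar product $\langle u,v\rangle=\sum_x\mu(x)u(x)^*v(x)$. This change of representation is unitary, and $\psi_G$ becomes the constant function $\mathbf 1$. The Hamiltonian acts as $(Hu)(x)=\sum_{x'}\bar H_{x',x}u(x')$. Hence

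$$H=E_{\rm loc}+K-D,$$

where $E_{\rm loc}$ multiplies by the local energy $E_x$, and

$$(Ku)(x)=\sum_{x':\,\bar H_{x',x}<0}|\bar H_{x',x}|\,[u(x)-u(x')],$$

$$(Du)(x)=\sum_{x':\,\bar H_{x',x}>0}\bar H_{x',x}\,[u(x)-u(x')].$$

Both $K$ and $D$ are positive semidefinite. Indeed $\langle u,Ku\rangle$ is the sum of $|\psi_G(x')H_{x',x}\psi_G(x)|\,|u(x)-u(x')|^2$ over the sign-preserving pairs, and $\langle u,Du\rangle$ is the same sum over the sign-violating pairs.

The effective Hamiltonians of Ref. [3] are

$$H_\gamma=E_{\rm loc}+K+\gamma D. \tag{1}$$

Thus $H_{-1}=H$, and $\gamma=0$ is the standard FN approximation.

## III. A single walker and the sign problem

For $\gamma\ge0$, let a walker jump from $x$ to $x'\ne x$ at the rate $|\bar H_{x',x}|$ if this element is negative, and at the rate $\gamma\bar H_{x',x}$ if it is positive. The walk has generator $-(K+\gamma D)$ and stationary distribution $\mu$. Given a reference energy $E_*$, its weight after a time $t$ is

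$$w=\exp\Big[-\int_0^t(E_{x(s)}-E_*)\,ds\Big]>0 .$$

If the starting point $x$ is drawn from $\mu$, the Feynman–Kac formula gives

$$\mathbb E[w\,|\,x]=\big(e^{-t(H_\gamma-E_*)}\mathbf 1\big)(x),\qquad 
\mathbb E\,w^2=\big\langle\mathbf 1,e^{-t(K+\gamma D+2E_{\rm loc}-2E_*)}\mathbf 1\big\rangle. \tag{2}$$

A direct simulation of $H$ needs signed weights instead. Their absolute values evolve with $H_1-2\mathcal V_{\rm sf}$, where $\mathcal V_{\rm sf}(x)$ is the sum of the positive off-diagonal elements $\bar H_{x',x}$. The decay rate $\Delta_s$ of the average sign is the difference between $E_0$ and the lowest eigenvalue of this operator. The trial state $\mathbf 1$ gives

$$\Delta_s\ge2\langle\mathbf 1,\mathcal V_{\rm sf}\mathbf 1\rangle-(E_G-E_0). \tag{3}$$

This does not vanish even for an exact guiding function.

## IV. Fixed node superposition

Choose $0<\theta<1$, and then choose $E_*$ low enough that

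$$\text{(A)}\quad H_{-1/\theta}\ge E_*,\qquad\qquad\text{(B)}\quad E_{\rm loc}+\tfrac12K\ge E_* .$$

This is possible for every $H$, $\psi_G$ and $\theta$. In Sec. VII we also use the stronger form of (B),

$$\text{(B}'\text{)}\quad E_x\ge E_*\ \text{ for all }x .$$

Since $H\ge H_{-1/\theta}$, we have $E_*\le E_0\le E_G$. The quantity

$$\Gamma=E_G-E_*$$

measures the error of the guiding function.

The simplest case is $D\le\theta K$. Then (A) and (B′) hold with $E_*=\min_xE_x$, so $\Gamma$ is the largest downward fluctuation of the local energy. Appendix A gives a sharper estimate of $\Gamma$. It also verifies $D\le\theta K$, with $\theta$ independent of the size, for the weakly frustrated $J_1$–$J_2$ antiferromagnet.

Write $\theta=\sin^2\alpha$ with $0<\alpha<\pi/2$. For $0<\delta\le1/2$ define

$$\omega=1-\frac{2\alpha}{\pi}=\frac2\pi\arccos\sqrt\theta,\qquad \nu=\frac{2}{\pi\omega}\ln\frac1\delta,\qquad p=\Big\lceil\frac\nu\pi\ln\Big(2+\pi\nu+\ln\frac1\theta\Big)\Big\rceil .$$

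Put $z_0=\cos\alpha$. For $k\ge1$ put $y_k=(k-\frac12)\pi/\nu$, $z_k=\cosh y_k$, and

$$\gamma_k=\frac{\sinh^2y_k}{\theta},\qquad\tau_k=\frac{z_0}{z_k}\,\tau,\qquad 
c_k=(-1)^{k-1}\,\frac{2z_0\cosh\nu\alpha}{\nu}\,\frac{\sinh y_k}{\sinh^2y_k+\theta}\;e^{z_0-z_k}. \tag{4}$$

All the $\gamma_k$ are positive. Every term of

$$G=\sum_{k=1}^pc_k\,e^{-\tau_k(H_{\gamma_k}-E_*)} \tag{5}$$

can therefore be sampled with positive weights. The basic result is the following.

**Theorem 1.** *If (A) holds, then for every $\tau\ge0$*

$$\big\|e^{-\tau(H-E_*)}-G\big\|\le9\delta,\qquad C\equiv\sum_{k=1}^p|c_k|\le\theta^{-1/2}\,\delta^{1-1/\omega}. \tag{6}$$

A walker that samples (5) receives a sign once, when $k$ is chosen, and keeps it. The cancellation is controlled by $C$, which depends neither on $\tau$ nor on the size.

Equation (6) controls the whole state and not only selected averages. Suppose that the ground state $\phi_0$ is nondegenerate, with a gap of at least $\Delta$ and overlap $a=\langle\phi_0,\mathbf 1\rangle>0$. Let $\Gamma\le g\Delta$. For $\eta\le1/2$, the choice $\tau=\Delta^{-1}\ln(1/\eta)$ and $\delta=\eta^{1+g}$ gives

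$$\big\|e^{\tau(E_0-E_*)}G\mathbf 1-a\phi_0\big\|\le9\delta e^{\tau\Gamma}+e^{-\tau\Delta}\le10\eta .$$

At fixed $\theta$ and $g$, all ground state correlation functions therefore converge with $p=O(\ln\eta^{-1}\ln\ln\eta^{-1})$ terms. The energy of the state $G\mathbf 1$ is a variational upper bound for every $p$.

## V. Formal proof of the superposition formula

The essential step is to vary the projection time together with $\gamma$. Let $A=H_{-1/\theta}-E_*\ge0$ and $B=D/\theta\ge0$. For ${\rm Re}\,z>0$ define

$$F(z)=\exp\big[-\tau z_0\,(A/z+zB)\big].$$

By Eq. (1), $A+z^2B=H_\gamma-E_*$ with $\gamma=(z^2-1)/\theta$. Therefore

$$F(z_0)=e^{-\tau(H-E_*)},\qquad F(z_k)=e^{-\tau_k(H_{\gamma_k}-E_*)} .$$

The Hermitian part of $A/z+zB$ is ${\rm Re}(1/z)A+{\rm Re}(z)B\ge0$. Hence $F$ is analytic and $\|F(z)\|\le1$ in the whole right half plane, whether or not $A$ and $B$ commute.

In the strip $|{\rm Im}\,y|<\pi/2$ we have ${\rm Re}\cosh y>0$. Consider there the function

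$$I(y)=F(\cosh y)\,e^{z_0-\cosh y}\;\frac{z_0\sinh y}{\sinh^2y+\theta}\;\frac{\cosh\nu\alpha}{\cos\nu y}.$$

All its poles are simple. The residue is $\frac12F(z_0)$ at each of $y=\pm i\alpha$, and $-\frac12c_kF(z_k)$ at each of $y=\pm y_k$.

Integrate $I$ around the rectangle $|{\rm Re}\,y|\le m\pi/\nu$, $|{\rm Im}\,y|\le\alpha'$, where $m$ is an integer and $\alpha<\alpha'<\pi/2$. The product of the first two factors of $I$ has norm at most $e$. On the vertical sides $|\cos\nu y|\ge1$, so their contribution vanishes as $m\to\infty$. On the horizontal sides $|\cos\nu y|\ge\sinh\nu\alpha'$. As $\alpha'\to\pi/2$, the integral of the modulus of the third factor along each horizontal side tends to

$$\int_{-\infty}^\infty\frac{z_0\cosh s}{\sinh^2s+z_0^2}\,ds=\pi .$$

The residue theorem then gives

$$\Big\|F(z_0)-\sum_{k=1}^\infty c_kF(z_k)\Big\|\le\frac{e\cosh\nu\alpha}{\sinh(\nu\pi/2)}\le\frac{8e}3\,\delta<8\delta . \tag{7}$$

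Here we used $e^{\nu\alpha}=\delta^{1-1/\omega}$ and $e^{\nu\pi/2}=\delta^{-1/\omega}\ge2$.

It remains to bound the coefficients. Since $2\sinh y/(\sinh^2y+\theta)\le\theta^{-1/2}$,

$$|c_k|\le\nu^{-1}\theta^{-1/2}e^{\nu\alpha}\,e^{1-\cosh y_k}.$$

The last factor is at most its average over $[y_k-\pi/(2\nu),\,y_k]$. Also $\cosh(y+s)\ge\cosh y+s^2/2$ for $y,s\ge0$. For every integer $m\ge0$ it follows that

$$\sum_{k>m}|c_k|\le\frac{2e^{\nu\alpha}}{\pi\sqrt\theta}\int_{m\pi/\nu}^\infty e^{1-\cosh y}\,dy\le\theta^{-1/2}e^{\nu\alpha}\,e^{1-\cosh(m\pi/\nu)} .$$

The case $m=0$ is the bound on $C$. For $m=p$ we have $\cosh(p\pi/\nu)\ge1+\pi\nu/2+\frac12\ln(1/\theta)$, so the omitted terms contribute at most $\delta$. Together with (7), this proves Theorem 1. $\Box$

## VI. Many walkers and the statistical error

Given $x$, choose $k$ with probability $|c_k|/C$. Run the walk of Sec. III with parameter $\gamma_k$ for the time $\tau_k$, and record

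$$\xi=C\,{\rm sgn}(c_k)\,w .$$

By Eq. (2), $\mathbb E[\xi\,|\,x]=(G\mathbf 1)(x)$. Condition (B) gives $\mathbb E\,\xi^2\le C^2$ for $x$ drawn from $\mu$, and (B′) gives $|\xi|\le C$ for every $x$.

Each walk is cheap. We have $\tau_k\max(1,\gamma_k)\le\tau z_p/\theta$, and $z_p=O(\nu)$ at fixed $\theta$. By stationarity, the mean number of jumps is $O(\tau\nu)$ times

$$\sum_{x,x'}|\psi_G(x')H_{x',x}\psi_G(x)|\le\max_x\sum_{x'}|H_{x',x}| .$$

For ground state calculations we assume from now on that numbers $\Delta$, $a_0>0$ and $g$ are known such that the gap is at least $\Delta$, $a\ge a_0$, and $\Gamma\le g\Delta$. Implicit constants depend only on $\theta$ and on an upper bound for $g$. Let $Z(\tau)=\langle\mathbf 1,e^{-\tau(H-E_*)}\mathbf 1\rangle$.

**Theorem 2.** *Assume (A) and (B).*

*(a) For $0<\epsilon\le1$, $Z(\tau)$ is obtained with relative root mean square error at most $\epsilon$, bias included, from*

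$$M=\big\lceil\theta^{-1}\,(10\,e^{\tau\Gamma}/\epsilon)^{2/\omega}\big\rceil \tag{8}$$

*independent FN walks.*

*(b) For $0<\eta\le1/4$, a number $O(a_0^{-4g/\omega}\eta^{-2(1+g)/\omega})$ of walks gives estimates $E$ and $s$ such that, with probability at least $0.9$,*

$$|E-E_0|\le4\eta\Delta,\qquad|\ln(s/a^2)|\le6\eta\ln\frac1{\eta a_0^2}.$$

To prove (a), take $\delta=\epsilon e^{-\tau\Gamma}/10$. The mean of $M$ copies of $\xi$ has bias at most $9\delta$ and variance at most $C^2/M\le\delta^2$. Its root mean square error is therefore below $10\delta$. On the other hand, $Z(\tau)\ge e^{-\tau\Gamma}$ by Jensen's inequality.

To prove (b), set $\Delta=1$ and $\tau=\ln[1/(\eta a_0^2)]>1$. For $t\ge\tau$,

$$Z(t)=a^2e^{-t(E_0-E_*)}(1+r_t),\qquad0\le r_t\le\eta .$$

Apply (a) with $\epsilon=\eta/5$ at $t=\tau$ and $t=\tau+1$. With probability at least $0.92$, both estimates $\hat Z(t)$ have relative error at most $\eta$. In that case $\ln\hat Z(t)$ is within $2\eta$ of $\ln a^2-t(E_0-E_*)$. The claim follows with

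$$E=E_*+\ln[\hat Z(\tau)/\hat Z(\tau+1)],\qquad s=\hat Z(\tau)\,e^{\tau(E-E_*)}.\qquad\Box$$

A simulation with independent signed walkers needs a population growing at least as $e^{2\tau\Delta_s}$. In Eq. (8) this is replaced by $e^{2\tau\Gamma/\omega}$. When $D\le\theta K$, the new rate vanishes for an exact guiding function. The zero variance property thus extends to the exponent of the sign problem.

## VII. Details of the optimal algorithm

The exponent in Theorem 2(b) can be halved, down to the ordinary value 2. The reason is that the error of a variational energy is quadratic in the error of the state. To exploit this, we must estimate the scalar product of two small vectors from very noisy samples. The following lemma, proved in Appendix B, does so.

**Lemma 1.** *Suppose that for any given $x$ one can draw independent samples with means $f(x)$ and $h(x)$, all bounded in modulus by $R$. Suppose that $\|f\|,\|h\|\le r\le R/2$, and let $L=\lceil2\log_2(R/r)\rceil$. Then $\langle f,h\rangle$ has an unbiased estimator $Y$ with $\mathbb E\,Y^2=O(LR^2r^2)$. It uses one configuration drawn from $\mu$ and, on average, $O(L)$ samples.*

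Set $\Delta=1$, and let

$$b=(1+g)/\omega,\qquad n=\lceil\tfrac12\log_2(1/\epsilon)\rceil,\qquad r_j=2^{-j}.$$

The algorithm has four steps.

1. Use Theorem 2(b) to obtain rough estimates with $|E-E_0|\le r_n/n$ and $|\ln(s/a^2)|\le r_n$.

2. For $j=1,\dots,n$, let $G_j$ be the operator (5) with $\tau=j\ln2$ and $\delta=r_j^{1+g}$. Define $\Psi_0=0$ and
$$\Psi_j=2^{j(E-E_*)}G_j\mathbf 1,\qquad f_j=\Psi_j-\Psi_{j-1},\qquad h_j=(H-E)(\Psi_j+\Psi_{j-1}).$$
Values of $\Psi_j$ are sampled as in Sec. VI. To apply $H-E$ at $x$, choose $x'$ with probability proportional to $|\bar H_{x',x}-E\delta_{x',x}|$. Then multiply a sample at $x'$ by this matrix element, with its sign, divided by the probability.

3. For each $j$, estimate $\langle f_j,h_j\rangle$ by the mean $\bar Y_j$ of $M_j=\lceil r_j^{4-2b}\epsilon^{-2}\rceil$ copies of the estimator of Lemma 1.

4. Return $E+s^{-1}\sum_j\bar Y_j$.

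**Theorem 3.** *Assume (A) and (B′). Let $\Lambda\ge\Delta$ satisfy $\sum_{x'}|\bar H_{x',x}|\le\Lambda$ for all $x$. For $0<\epsilon\le1/4$, the energy $E_0$ can be computed within $\epsilon\Delta$, with probability at least $2/3$, at a cost of at most*

$$P^{\,c}\;\epsilon^{-\max\{2,\,(1+g)/\omega\}},\qquad P=\frac{2\Lambda\ln(1/\epsilon)}{a_0\Delta}. \tag{9}$$

*The constant $c$ depends only on $\theta$ and on an upper bound for $g$.*

In the proof, $\lesssim$ denotes an inequality up to a fixed power of $P$. Step 1 requires $1/\eta\lesssim\epsilon^{-1/2}$, and therefore $\lesssim\epsilon^{-b}$ walks. We condition on its success.

*Size of the levels.* We have $2^{j(E-E_*)}\le2r_j^{-g}$. Theorem 1 and the spectral decomposition of $H$ then give

$$\|\Psi_j-a\phi_0\|\le18r_j+|2^{j(E-E_0)}-1|+2^{j(E-E_0)}r_j=O(r_j). \tag{10}$$

The bound $O(r_j)$ also holds for $j=0$. Since $\|H\|\le\Lambda$ and $\|(H-E)\phi_0\|\le r_n$, both $f_j$ and $h_j$ have norm $O(\Lambda r_j)$. By (B′) and (6), their samples are bounded by a constant times

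$$\Lambda\,r_j^{-g}\,r_j^{(1+g)(1-1/\omega)}=\Lambda\,r_j^{1-b}.$$

*Statistical error.* Lemma 1 gives a second moment $\lesssim r_j^{4-2b}$ for one copy at level $j$. Hence $\sum_j\bar Y_j$ has variance $\lesssim\epsilon^2$.

*Bias.* The mean of $\sum_j\bar Y_j$ telescopes. With $\chi=\Psi_n-a\phi_0$ it equals

$$\langle\Psi_n,(H-E)\Psi_n\rangle=(E_0-E)\|\Psi_n\|^2+\langle\chi,(H-E_0)\chi\rangle=s\,(E_0-E)+O(\Lambda r_n^2).$$

The last step uses (10) and the bounds of step 1. Since $r_n^2\le\epsilon$ and $s\ge a_0^2/2$, Chebyshev's inequality shows that the output has an error $\lesssim\epsilon$ with conditional probability at least $0.9$.

*Cost.* Each copy uses $\lesssim1$ walks on average, and each walk makes $\lesssim1$ jumps on average. If $b\le2$, then $M_j\le\lceil\epsilon^{-2}\rceil$. If $b>2$, then $M_j\le M_n=O(\epsilon^{-b})$. These counts do not depend on the success of step 1.

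Running the algorithm with $\epsilon$ divided by a sufficiently large fixed power of $P$ completes the proof. $\Box$

The cost is therefore polynomial in the size whenever $\theta<1$ and $g$ are fixed and $\Lambda/\Delta$ and $1/a_0$ are polynomial. Its exponent is exactly 2 whenever $1+g\le2\omega$.

## VIII. The limit of high accuracy

For $\theta>1/2$ the exponent in (9) exceeds 2, however good the guiding function is. We now show that this cannot be avoided.

Consider $N$ four-state clocks, $x\in\mathbb Z_4^N$. Let $S_i$ advance clock $i$ by one step, and take

$$H=H_c+V,\qquad H_c=\sum_{i=1}^N\Big[1-\tfrac12(S_i+S_i^{-1})-\tfrac\theta2(1-S_i^2)\Big], \tag{11}$$

with $V$ diagonal and $\psi_G$ uniform. The double step is frustrated, and $E_x=V(x)$.

On the four Fourier modes of one clock, $K$ has eigenvalues $0,1,2,1$ and $D$ has eigenvalues $0,\theta,0,\theta$. Thus $D\le\theta K$, and $H_c$ has the gap $1-\theta$.

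We allow an algorithm full knowledge of $H_c$ and unlimited computation. It learns about $V$ by evaluating it at configurations of its choice, which may depend on the earlier answers. Write $\ell=\ln(1/\epsilon)$.

**Theorem 4.** *For each $0<\theta<1$ there is a constant $c$ such that, for all sufficiently small $\epsilon$, the following holds for some $N\le\ell^{\,c}$. Suppose that a randomized classical algorithm finds the ground state energy of (11) within $\epsilon$, with probability at least $2/3$, for every $V$ with $|V(x)|\le1/\ell$. Then for some such $V$ its mean number of evaluations is at least*

$$\ell^{-c}\,\epsilon^{-\max\{2,\,1/\omega\}}. \tag{12}$$

The proof is in Appendix C. It constructs two random potentials whose covariances are almost equal at every pair of configurations, but whose second-order energies differ by a much larger amount.

Theorem 3 applies to the same family with $E_*=-1/\ell$, $\Delta=(1-\theta)/2$, $\Lambda=O(N)$ and $g=O(1/\ell)$. We may take $a_0=1/2$, because $(1-a^2)\Delta\le E_G-E_0\le\Gamma$. Since $\epsilon^{-g/\omega}=O(1)$, the bounds (9) and (12) agree up to powers of $\ln(1/\epsilon)$.

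The optimal exponent for this problem is therefore

$$\max\Big\{2,\ \frac{\pi}{2\arccos\sqrt\theta}\Big\}.$$

It equals 2 up to the threshold $\theta=1/2$, increases beyond it, and diverges as $\pi/(2\sqrt{1-\theta})$ for $\theta\to1$.

## IX. Conclusions

The FN Hamiltonians with $\gamma\ge0$ determine the exact propagator in a quantitatively stable way. The convergence proof of SR needs a complete set of constraints and gives no rate. Fixed node superposition needs a nearly logarithmic number of terms, and both its bias and its variance are bounded. For accurate guiding functions its cost exponent is the smallest possible.

The results have definite limits. Theorems 1 and 2(a) apply to every real lattice Hamiltonian, but the polynomial cost requires $\Gamma$ to be at most of the order of the gap. For a guiding function with a fixed error per site, $\Gamma$ is extensive and the cost remains exponential in the size. The gain over signed walkers is then the replacement of $\Delta_s$ by $\Gamma/\omega$, which helps only if $\psi_G$ is good enough. We do not claim the size consistency at fixed $p$ that was observed numerically for SR. The lower bound concerns black-box potentials, and the best dependence on a fixed $g>0$ is open when $1+g>2\omega$. No numerical tests are reported here.

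## Appendix A: Bounds on $\theta$ and $\Gamma$

### 1. The $J_1$–$J_2$ model

Consider the spin-$\frac12$ antiferromagnet at fixed magnetization, on a periodic square lattice of even side at least 4. Let $\psi_G$ have the Marshall signs. Suppose that a nearest-neighbor exchange changes $|\psi_G|$ by at most a factor $\varrho$, as happens for a short-range Jastrow factor. Then $K$ consists of the nearest-neighbor exchanges and $D$ of the diagonal ones.

We compare them by the path method [19]. Let $\mathcal E_{ik}$ be the contribution of the bond $ik$ to the corresponding quadratic form. Let $ik$ be a diagonal and $j$ a common neighbor of $i$ and $k$.

An exchange of antiparallel spins on $ik$ is the product of one exchange on $ij$ and one on $jk$. Different pairs of configurations give disjoint paths. The inequality $|s+t|^2\le2|s|^2+2|t|^2$ then gives

$$\mathcal E_{ik}\le2\varrho\,(J_2/J_1)\,(\mathcal E_{ij}+\mathcal E_{jk}).$$

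Average over the two choices of $j$ and sum over the diagonals. Each bond borders two plaquettes with two diagonals each, so for every size

$$D\le4\varrho\,(J_2/J_1)\,K .$$

### 2. Quadratic dependence of $\Gamma$ on the guiding error

Assume $D\le\theta_0K$. Choose $\theta_0<\theta<1$ and put $\beta=\min\{\frac12,1-\theta_0/\theta\}$. Both (A) and (B) then follow from $E_{\rm loc}+\beta K\ge E_*$.

Suppose that $K$ obeys a logarithmic Sobolev inequality and that the local energy has a sub-Gaussian lower tail. That is, for all real normalized $u$ and all $t>0$,

$$\rho\sum_x\mu\,u^2\ln u^2\le\langle u,Ku\rangle,\qquad\sum_x\mu\,e^{-t(E_x-E_G)}\le e^{t^2\sigma^2/2}.$$

We use the standard entropy argument [20]. Jensen's inequality gives

$$-t\,\langle u,(E_{\rm loc}-E_G)u\rangle\le\sum_x\mu\,u^2\ln u^2+\ln\sum_x\mu\,e^{-t(E_x-E_G)} .$$

Taking $t=1/(\beta\rho)$ shows that (A) and (B) hold with

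$$\Gamma=\frac{\sigma^2}{2\beta\rho}.$$

As an example, take the model (11) with frustration $\theta_0$. Let $V$ be a sum of pair interactions of size at most $v$ on a graph of bounded degree. The constant $\rho$ is independent of $N$ by tensorization [20], and the bounded differences inequality gives $\sigma^2=O(Nv^2)$. Hence $\Gamma=O(Nv^2)$, whereas Eq. (3) gives $\Delta_s\ge\theta_0N-O(Nv^2)$.

## Appendix B: Proof of the scalar product estimate

Rescale so that $R=1$. Then $2^{-L}\le r^2$. Put $\lambda^2=2L$.

Draw $x$ from $\mu$ and consider a pilot sequence of samples of $f(x)$. Let $m_i$ be the mean of its first $2^i$ terms. Let $T$ be the first $i\in\{0,\dots,L-1\}$ with $|m_i|>2\lambda2^{-i/2}$, and let $T=L$ if there is none. The event $T=i$ is decided by $2^i$ pilot samples.

The estimator chooses $i\in\{0,\dots,L\}$ with probability $2^{-i-1}$, and returns zero with the remaining probability. If $i$ is chosen, it returns

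$$Y=2^{i+1}\,\mathbb 1[T=i]\;\bar f\,\bar h,$$

where $\bar f$ and $\bar h$ are means of $2^i$ fresh independent samples each. It uses $O(L)$ samples on average, and $\mathbb E[Y|x]=f(x)h(x)$. With $P_i=\Pr(T=i\,|\,x)$,

$$\mathbb E[Y^2|x]\le2\sum_iP_i\,(2^if^2+1)(h^2+2^{-i}). \tag{B1}$$

We first show that $\sum_iP_i2^if^2\le72L$. The indices with $2^if^2\le32\lambda^2$ contribute at most $64L$ in total. For any other index we have $i\ge1$, and $T=i$ implies $|m_{i-1}|<|f|/2$. Chebyshev's inequality then gives $P_i2^if^2\le8$.

Next we show that $\sum_iP_i2^{-i}\le f^2+5r^2$. The index $L$ contributes at most $r^2$. The indices with $|f|>\lambda2^{-i/2}$ contribute at most $f^2$ in total. For the remaining indices, $T=i$ implies $|m_i-f|>\lambda2^{-i/2}$. Hoeffding's inequality gives $P_i\le2e^{-L}\le2r^2$, so they contribute at most $4r^2$.

Inserting both bounds in (B1) and averaging over $x$ yields

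$$\mathbb E\,Y^2\le2\big[(72L+1)\|h\|^2+2\|f\|^2+5r^2\big]=O(Lr^2).$$

Restoring $R$ proves Lemma 1. $\Box$

## Appendix C: Proof of the lower bound

Expand functions on $\mathbb Z_4^N$ in characters, $V=\sum_k\hat V_k\chi_k$. Write $H_c\chi_k=\Omega_k\chi_k$, so that $\Omega_0=0$ and $\Omega_k\ge1-\theta$ for $k\neq0$. Define

$$Q(V)=\sum_{k\ne0}|\hat V_k|^2/\Omega_k .$$

Constants in this Appendix depend only on $\theta$.

### 1. Reduction to perturbation theory

Suppose that the algorithm makes at most $q$ evaluations on average for every allowed $V$.

For small $\epsilon$ and complex $|\lambda|<4$ we have $\|\lambda V\|<(1-\theta)/2$. By analytic perturbation theory [21], $H_c+\lambda V$ then has exactly one eigenvalue of modulus less than $(1-\theta)/2$. This eigenvalue is analytic in $\lambda$ and is the ground state energy for real $\lambda$. Its expansion begins with $\lambda\hat V_0-\lambda^2Q(V)$. By Cauchy's estimate, its Taylor polynomial of degree $m=\lceil\ell\rceil$ has error at most $4^{-m}\le\epsilon$ on $[-1,1]$.

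Run the algorithm at the $m+1$ Chebyshev values of $\lambda$, taking a median of $O(\ln m)$ runs at each. With probability at least $0.99$, the interpolating polynomial is within $O(\epsilon\ln m)$ of the Taylor polynomial on $[-1,1]$. Markov's inequality for polynomials, $\max|s'|\le(\deg s)^2\max|s|$ on $[-1,1]$, bounds the error of its first two derivatives by $O(\epsilon\ell^5)$. Stop the procedure if it exceeds 100 times the bound on its mean number of evaluations.

Now apply this to $V=U/(R\ell)$, with values outside the allowed range clipped. We obtain a procedure that makes at most $q'=O(q\ell^2)$ evaluations of $U$. Whenever $\max|U|\le R$, it finds, with probability at least $0.98$,

$$\hat U_0\ \text{ within }O(\epsilon R\ell^6),\qquad Q(U)\ \text{ within }O(\epsilon R^2\ell^7). \tag{C1}$$

### 2. The exponent 2

Take $N=\lceil2\ell\rceil$. Let the values $U(x)$ be independent Gaussians of variance one, whose common mean is either $+\epsilon\ell^7$ or $-\epsilon\ell^7$. With probability tending to one, $\max|U|\le3\sqrt N$. The standard deviation of $\hat U_0$ is $2^{-N}\le\epsilon$, so (C1) determines the sign of the mean.

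By Pinsker's inequality, the total variation distance between the two laws of $q'$ answers is at most $\epsilon\ell^7\sqrt{q'}$. Therefore $q'\ge{\rm const}\cdot\epsilon^{-2}\ell^{-14}$. This proves Theorem 4 for $\omega\ge1/2$.

### 3. A small covariance with a large effect

**Lemma 2.** *Let $\nu$ be large and $\zeta=e^{-\pi\nu/2}$. There are an integer $N$ with $\nu^8\le N=O(\nu^{16})$ and a real even function $\Phi$ on $\mathbb Z_4^N$ such that*

$$\max|\Phi|\le2\zeta,\qquad\sum_k|\hat\Phi_k|\le4\nu^4,\qquad\Big|\sum_{k\ne0}\frac{\hat\Phi_k}{\Omega_k}\Big|\ge{\rm const}\cdot\frac{\zeta^\omega}{\nu}. \tag{C2}$$

Define $\varphi(\cosh y)=\zeta\cos\nu y$ for $|{\rm Im}\,y|<\pi/2$. Because $\cos\nu y$ is even, $\varphi$ is analytic in the right half plane, and $|\varphi|\le1$ there. For $z\ge1$ we have $|\varphi(z)|\le\zeta$. For $0<z\le1$ we have $\varphi(z)=\zeta\cosh(\nu\arccos z)>0$.

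Put $\eta=\nu^{-2}$ and

$$z(X_1,X_2)=\sqrt{\frac{2(1-X_1)+2\eta}{1-X_2+2\eta}} .$$

For $|X_1|,|X_2|<1+\eta$, the numerator and denominator have positive real parts, so ${\rm Re}\,z>0$. The Taylor coefficient of $X_1^iX_2^j$ in $\varphi(z)$ is therefore at most $(1+\eta)^{-i-j}$ in modulus. These coefficients are real, and their absolute sum is at most $(1+\nu^2)^2\le4\nu^4$.

Let $\Phi$ be the Taylor polynomial of total degree $d=\lceil\nu^4\rceil$. For $|X_1|,|X_2|\le1$ it differs from $\varphi(z)$ by $O(\eta^{-2}e^{-\eta d/4})$, which is below $\zeta$. Regard $\Phi$ as a function of $x$ by substituting

$$X_1=\frac1N\sum_i\cos\frac{\pi x_i}2,\qquad X_2=\frac1N\sum_i\cos\pi x_i .$$

The inequalities $2(1-X_1)\ge1-X_2\ge0$ hold site by site. Hence $z\ge1$ on every configuration, which gives the first bound in (C2). Both $X_1$ and $X_2$ are convex combinations of characters, which gives the second.

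For the third bound, let $t_1=\pi\nu/[2(1-\theta)]$ and consider

$$s(1/N)=\int_0^{t_1}(e^{-tH_c}\Phi)(0)\,dt .$$

The kernel $e^{-tH_c}(0,x)$ is a product of identical one-site signed measures of total mass one. Expand $X_1^iX_2^j$ and group the terms according to which site indices coincide. This shows that $s$ is a polynomial in $1/N$ of degree at most $d$. Its value at zero is obtained by replacing $X_1$ and $X_2$ by their one-site means, $e^{-(1-\theta)t}$ and $e^{-2t}$.

At these values $z$ is real and positive, so $\varphi(z)\ge-\zeta$ for all $t$. For $1/\nu\le t\le2/\nu$ we have $z^2=1-\theta+O(1/\nu)$, and therefore $\varphi(z)\ge{\rm const}\cdot\zeta e^{\nu\alpha}={\rm const}\cdot\zeta^\omega$. Since $\omega<1$, for large $\nu$

$$s(0)\ge{\rm const}\cdot\zeta^\omega/\nu-2t_1\zeta\ge{\rm const}'\cdot\zeta^\omega/\nu .$$

We pass to finite $N$ by the polynomial method in $1/N$, used in a different setting in Ref. [22]. Let $N_0=4d^2$. On $[0,1/N_0]$, Markov's inequality gives $\max|s'|\le2d^2N_0\max|s|$. Every point of this interval lies within $N_0^{-2}$ of some $1/N$ with $N_0\le N\le N_0^2$. For one such $N$, therefore,

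$$|s(1/N)|\ge\tfrac12\max|s|\ge\tfrac12s(0).$$

Finally,

$$s(1/N)=t_1\hat\Phi_0+\sum_{k\ne0}\hat\Phi_k\,(1-e^{-t_1\Omega_k})/\Omega_k .$$

This differs from the sum in (C2) by $O(\nu^4\zeta)$, which is negligible. $\Box$

### 4. Adaptive evaluations do not detect the covariance

Let $U^\pm$ be the centered real Gaussian fields with covariances

$$\mathcal C^\pm(x,x')=\sum_k\sigma_k^\pm\,\chi_k(x-x'),\qquad\sigma_k^\pm=4^{-N}+\max(\pm\hat\Phi_k,0).$$

Each covariance is the identity plus a positive semidefinite matrix, and $\mathcal C^+-\mathcal C^-=\Phi(x-x')$. The next lemma extends the Gaussian distinguishing bound of Aaronson and Ambainis [23] to a strongly correlated background.

**Lemma 3.** *For any adaptive choice of $q'$ evaluations, the laws of the answers under $U^+$ and $U^-$ have total variation distance $O(\zeta q'\sqrt N)$.*

We may fix the internal randomness of the algorithm and assume that it evaluates distinct configurations $x_1,\dots,x_{q'}$. For $0\le t\le1$, take the field with covariance $\mathcal C^-+t\Phi$. It is the sum of a unit white noise and an independent Gaussian field. Let $\xi_i$ be the white noise at $x_i$.

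The vector $v$ of answers determines all the $x_i$. Its density $p_t(v)$ is the Gaussian density with the covariance matrix $\Sigma$ of these points. Given $v$, the vector $\xi$ is Gaussian with mean $\Sigma^{-1}v$ and covariance $1-\Sigma^{-1}$. With $\dot\Sigma_{ij}=\Phi(x_i-x_j)$, it follows that

$$2\,\partial_t\ln p_t=v^T\Sigma^{-1}\dot\Sigma\,\Sigma^{-1}v-{\rm tr}\,\Sigma^{-1}\dot\Sigma=\mathbb E[W\,|\,v],\qquad W=\xi^T\dot\Sigma\,\xi-{\rm tr}\,\dot\Sigma .$$

Put $T_i(x)=\sum_{j<i}\Phi(x-x_j)\xi_j$. Then

$$W=\sum_i\big[2\xi_iT_i(x_i)+\Phi(0)(\xi_i^2-1)\big].$$

Each $\xi_i$ is independent of the other field and of the earlier $\xi_j$, which together determine $x_i$. The terms of $W$ are therefore martingale differences.

For the same reason, $\mathbb E\,e^{\lambda T_i(x)}\le e^{2\lambda^2\zeta^2q'}$ for every fixed $x$ and real $\lambda$. A union bound over the $4^N$ configurations gives $\mathbb E\max_xT_i(x)^2=O(\zeta^2q'N)$. Hence $\mathbb E\,W^2=O(\zeta^2q'^2N)$, and

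$$\int|p_1-p_0|\,dv\le\frac12\int_0^1\mathbb E|W|\,dt=O(\zeta q'\sqrt N).\qquad\Box$$

### 5. The exponent $1/\omega$

Let $\omega<1/2$. Choose $\nu$ so that $\zeta^\omega=\epsilon\ell^{30}$, which makes $\nu$ of order $\ell$. Take $N$ and $\Phi$ from Lemma 2.

The variance of $U^\pm(x)$ is at most $5\nu^4$. By a union bound, with probability tending to one,

$$\max|U^\pm|\le R=5\nu^2\sqrt N=O(\ell^{10}).$$

By (C2), the means of $Q(U^+)$ and $Q(U^-)$ differ by at least a constant times $\zeta^\omega/\nu$, which is of order $\epsilon\ell^{29}$. Since $\sigma_k^\pm\le3\zeta$, their variances are

$$2\sum_{k\ne0}(\sigma_k^\pm/\Omega_k)^2=O(\nu^4\zeta).$$

Because $\omega<1/2$, the fluctuations are negligible compared with the separation of the means. So is the error $O(\epsilon\ell^{27})$ in (C1).

The procedure therefore distinguishes $U^+$ from $U^-$ with probability at least $0.9$. Lemma 3 requires $q'\ge{\rm const}/(\zeta\sqrt N)$. Since $\zeta=(\epsilon\ell^{30})^{1/\omega}$ and $q'=O(q\ell^2)$, this is Eq. (12). $\Box$
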